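\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\Xf}{X_{\mathrm{free}}}
\newcommand{\XF}{\bar X}
\newcommand{\lc}{\mathsf l}
\newcommand{\rc}{\mathsf r}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Bignorm}[1]{\Bigl\lVert #1\Bigr\rVert}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\spec}{spec}
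\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vecc}{vec}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Rem}{Rem}

\title{A Short Derandomization of the Matrix Concentration\\
Inequalities from Free Probability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wang, Lau and Zhou~\cite{WLZ26} showed that outcomes meeting the sharp matrix concentration inequalities of~\cite{BBvH23,BvH24} can be found in deterministic polynomial time.
We give a short proof of their four main theorems, on partial coloring, the full spectrum, moment universality and norm universality, with the same or smaller error terms.
All four follow from one estimate for traces of polynomials, which we prove by a commutation relation and the Cauchy--Schwarz inequality.
The proof needs no Gaussian approximation, resolvents, complex interpolation, higher-order integration by parts, or barrier argument.
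\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A matrix concentration inequality locates the spectrum of a sum of independent random matrices in terms of a few parameters of its covariance.
The basic example is the Gaussian model $A_0+\sum_{j=1}^n g_jA_j$, where the $A_j$ are $d\times d$ Hermitian matrices.
Its parameters are
\begin{equation}\label{e:parameters}
\sigma^2=\Bignorm{\sum_{j=1}^nA_j^2},\qquad
\nu^2=\Bignorm{\sum_{j=1}^n\vecc(A_j)\vecc(A_j)^*},\qquad
\sigma_*^2=\max_{\norm v=\norm w=1}\sum_{j=1}^n|v^*A_jw|^2 .
\end{equation}
Bandeira, Boedihardjo and van Handel~\cite{BBvH23} compared this matrix with the free model
\[
\Xf=A_0\otimes1+\XF,\qquad \XF=\sum_{j=1}^nA_j\otimes s_j,
\]
in which the Gaussians are replaced by free semicircular elements.
The normalized $2p$-norms of the two models differ by $O(p^{3/4}\sqrt{\sigma\nu})$, and with high probability their spectra are within distance $O(\sqrt{\sigma\nu}\log^{3/4}d)$ of each other~\cite{BBvH23,BCSvH24}.
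Brailovskaya and van Handel~\cite{BvH24} carried these comparisons over to sums of independent bounded matrices.

Wang, Lau and Zhou~\cite{WLZ26} made the inequalities constructive, and deduced deterministic algorithms for matrix discrepancy and for near-Ramanujan graphs.
Their algorithms are natural, but the analysis is long.
The purpose of this paper is to give a short one.

\subsection{Technical Review}

{\bf The Free Model as an Estimator:}
The idea of~\cite{WLZ26} is to run the method of conditional expectations with a free model standing in for the randomness that has not yet been fixed.
Moments of a free model obey a recursion, so they can be computed.
For the Gaussian model, the free part is traded for small steps of a walk, as in algorithmic discrepancy theory~\cite{LM15,LRR17}, and multiplicative weights track many potentials at once.
For the general model, free summands are swapped one at a time for actual outcomes.
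We keep this outline.

{\bf The Existing Analysis:}
Three parts account for most of the work in~\cite{WLZ26}.
First, the second-order error is bounded by approximating semicircular elements with large Gaussian matrices, applying a Gaussian covariance identity, and importing the crossing inequality of~\cite{BBvH23}.
Second, the summand removed in a swap is not free from the current operator.
This is handled by an integration by parts formula of every order, a count of non-crossing pairings, and a trace inequality proved by complex interpolation.
Third, the spectrum and the norm are reached through resolvents, so the earlier steps are each carried out twice, and the norm requires a moving barrier.

{\bf Related Work:}
The probabilistic inequalities have since received simpler proofs.
Tropp~\cite{Tro26} derived the results of~\cite{BvH24} from exchangeable counterparts and third-order differences.
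Bandeira, Kunisky, Nizi\'c-Nikolac, Pesenti and Wang~\cite{BKNPW26} used Fock spaces to prove Gaussian norm bounds sharper than those of~\cite{BBvH23}; we do not derandomize those sharper bounds.
On the algorithmic side, Kathuria~\cite{Kat26} gave a randomized algorithm for the matrix Spencer problem without rank restrictions, using a different potential from free probability.

\subsection{Our Results}

We prove Theorems 4.2, 5.1, 7.2 and 7.3 of~\cite{WLZ26}, which are the full versions of its Theorems 1.1, 1.3, 1.4 and 1.5.
Here we state abridged forms.
Write $A(x)=\sum_{j=1}^nx_jA_j$, and let $\dist_H$ be the Hausdorff distance.

\subsubsection{Gaussian Model}

\begin{theorem}[Partial Coloring, Abridged Form of Theorem~\ref{t:coloring}]
Let $\eps,\delta\ge0$ satisfy $1/K:=1-\eps-\delta-3/n>0$, and let $\mathcal H\subseteq\R^n$ have codimension at most $\eps n$.
In deterministic time $\poly(n,d,p,K)$ one can find $x\in\mathcal H\cap[-1,1]^n$ with at least $\delta n$ coordinates equal to $\pm1$ and
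$\norm{A(x)}_{2p}\le\sqrt K\,\bigl(\norm{\XF}_{2p}+O(p^{3/4}\sqrt{\sigma\nu})\bigr)$.
\end{theorem}

\begin{theorem}[Full Spectrum, Abridged Form of Theorem~\ref{t:spectrum}]
In deterministic polynomial time one can find $x\in\R^n$ with $\norm x^2\le n$ and
$\dist_H(\spec A(x),\spec\XF)\lesssim\sqrt{\sigma\nu}\log^{3/4}d$.
\end{theorem}

In the full version, $r$ linear constraints on $x$ cost $2\sigma_*\sqrt r$, compared with $O(\sigma_*\sqrt{r\log d})$ in~\cite{WLZ26}.

\subsubsection{General Model}

Let $Z=A_0+\sum_{i=1}^nZ_i$, where the $Z_i$ are independent, centered, Hermitian, and of norm at most $\rho$.
Define $\Xf$, $\sigma$ and $\nu$ from the Gaussian model with the same mean and covariance, and put $\Lambda=1+\log(n\rho^2/\sigma^2)$.

\begin{theorem}[Universality, Abridged Form of Theorems~\ref{t:moment} and~\ref{t:norm}]
If each $Z_i$ has support of polynomial size, then in deterministic polynomial time one can find an outcome $Z'$ of $Z$ with
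\[
\norm{Z'}\le\norm{\Xf}+O\bigl(\Lambda^{1/4}\sqrt{\sigma\nu}\,\log^{3/4}d+\Lambda^{1/3}\sigma^{2/3}\rho^{1/3}\log^{2/3}d+\rho\log d\bigr).
\]
The same holds for $2p$-norms, with $p$ in place of $\log d$.
\end{theorem}

In~\cite{WLZ26} each of the three error terms carries the factor $\Lambda$.
The matrix Spencer algorithm and the expander constructions of that paper are deduced from the statements of these theorems, so we do not repeat them.

\subsection{Proof Overview}

{\bf Tame Polynomials:}
All our potentials are built from $F(W)=\tr\otimes\tau(f(W))$, where $f$ is a positive polynomial with $|f^{(j)}|\le\theta^jf$ for $j\le4$.
For moments we take $f(z)=z^{2p}+\eta^{2p}$.
The same polynomial with a large $p$ gives the operator norm with leading constant one, so no barrier is needed.
For the spectrum we take polynomial bumps.

{\bf Intrinsic Freeness:}
The central estimate, Proposition~\ref{p:crossing}, says that a classical and a free perturbation with the same covariance have the same second-order effect on $F$, up to $O(\theta^4\sigma^2\nu^2F)$.
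A commutation relation on Fock space gives an exact formula for the difference.
We expand it over the spectrum of $W$ and take absolute values term by term.
After Cauchy--Schwarz, the weights that remain have four identical marginals, each at most $\sigma^2\nu^2$ times the spectral distribution of $W$.

{\bf Comparing Two Swaps:}
To analyze the swap of a free summand $X_i$ for $Z_i$, we compare it with the swap of $X_i$ for a fresh free copy, which does not change $F$ at all.
Up to second order, the troublesome terms containing $X_i$ are the same in the two Taylor expansions, so they cancel.
The third-order remainders are controlled by the operator inequality $\sum_iX_i^2\preceq4\sigma^2$, and this does not ask $X_i$ to be free from $W$.

\medskip
Beyond the standard construction of semicircular elements, we quote two classical results: Markov's inequality for polynomials and Bo\.zejko's inequality.
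Neither is used for the general model.

{\bf Conventions:}
We assume $d\ge2$ and $\sigma>0$.
Running times count operations on real numbers, with standard linear algebra taken for granted.
For the Gaussian model we assume $\norm{A_0}\le d^{O(1)}\sigma$, which follows from the hypotheses of~\cite[Theorems 4.2 and 5.1]{WLZ26}.
As there, the constant in Theorem~\ref{t:spectrum} depends on this exponent.
The constants in all other error bounds are absolute.

\section{Free Probability}\label{s:free}

\subsection{Semicircular Matrices}

The Fock space $\mathcal F$ has an orthonormal basis $(e_w)$ indexed by the words over a finite alphabet, which we take as large as needed.
Put $\lc_je_w=e_{jw}$ and $\rc_je_w=e_{wj}$.
The operators $s_j=\lc_j+\lc_j^*$ are free standard semicircular elements for the state $\tau(a)=e_\emptyset^*ae_\emptyset$, and $\tau$ is a faithful trace on the von Neumann algebra $\mathcal A$ that they generate~\cite[Section 2.6]{VDN92}.

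We work in $\M=M_d(\C)\otimes\mathcal A$, and write $B$ for $B\otimes1$ and $\rc_j$ for $I\otimes\rc_j$.
With $\Omega:\C^d\to\C^d\otimes\mathcal F$ the isometry $v\mapsto v\otimes e_\emptyset$, and $\tr=\frac1d\Tr$, define
\[
\varphi[Y]=\Omega^*Y\Omega,\qquad \av Y=\tr\varphi[Y]=\tr\otimes\tau(Y),\qquad \norm Y_q=\av{|Y|^q}^{1/q}.
\]
A \emph{semicircular matrix} is an operator $W=B+\sum_jA_j\otimes s_j$ with $B$ and the $A_j$ Hermitian.
It is \emph{centered} if $B=0$.
Its parameters are given by~\eqref{e:parameters}, and directly from the definitions,
\begin{equation}\label{e:relations}
\norm{A(x)}\le\sigma_*\norm x,\qquad \sigma_*\le\min\{\sigma,\nu\},\qquad \sigma^2\le d\sigma_*^2 .
\end{equation}

The next lemma rests on a commutation relation known from Voiculescu's dual systems~\cite{Voi98}.

\begin{lemma}[Moments and Covariances]\label{l:fock}
Let $W=B+\sum_jA_j\otimes s_j$ be a semicircular matrix.
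For $k,m\ge0$ and $S\in M_d(\C)$,
\begin{align}
\varphi[W^{m+1}]&=B\varphi[W^m]+\sum_j\sum_{b+b'=m-1}A_j\varphi[W^b]A_j\varphi[W^{b'}],\label{e:recursion}\\
\varphi[W^kSW^m]-\varphi[W^k]S\varphi[W^m]&=\sum_j\sum_{\substack{a+a'=k-1\\ b+b'=m-1}}\varphi[W^{a'}]A_j\varphi[W^aSW^b]A_j\varphi[W^{b'}].\label{e:covariance}
\end{align}
\end{lemma}

\begin{proof}
On basis vectors one checks that $\rc_j^*s_i-s_i\rc_j^*=\delta_{ij}e_\emptyset e_\emptyset^*$.
Hence $\rc_j^*W-W\rc_j^*=\Omega A_j\Omega^*$, where $A_j=0$ for letters absent from $W$.
Since $\rc_j^*\Omega=0$, moving $\rc_j^*$ to the right gives
\[
\rc_j^*W^m\Omega=\sum_{b+b'=m-1}W^b\,\Omega A_j\varphi[W^{b'}].
\]
Now~\eqref{e:recursion} follows from $\Omega^*W=B\Omega^*+\sum_jA_j\Omega^*\rc_j^*$.
For~\eqref{e:covariance}, insert $S\otimes1=\Omega S\Omega^*+\sum_j\rc_jS\rc_j^*$ between $\Omega^*W^k$ and $W^m\Omega$.
\end{proof}

As observed in~\cite{WLZ26}, the recursion~\eqref{e:recursion} computes $\av{f(W)}$ for a polynomial $f$ in time polynomial in $d$, $\deg f$ and the number of coefficients.
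It also shows that the moments of $W$, and hence its spectrum, depend only on $B$ and the covariance map $S\mapsto\sum_jA_jSA_j$.

If $a$ and $b$ are polynomials in generators other than $s_i$ and $s_j$, then freeness gives $\tau(as_i)=0$ and $\tau(as_ibs_j)=\delta_{ij}\tau(a)\tau(b)$.
With matrix coefficients this reads as follows.

\begin{fact}[Fresh Letters]\label{f:fresh}
Let $Y_1,Y_2$ be polynomials in the generators with matrix coefficients, and let $X'=\sum_jA_j\otimes s_j'$, where the $s_j'$ are distinct generators that occur in neither.
Then $\av{Y_1X'}=0$ and $\av{Y_1X'Y_2X'}=\sum_j\tr(\varphi[Y_1]A_j\varphi[Y_2]A_j)$.
\end{fact}

A \emph{free copy} of a centered semicircular matrix has the same coefficients and fresh letters.

\subsection{Two Norm Bounds}

The first bound uses the splitting into creation and annihilation parts from~\cite{HP93}.

\begin{lemma}[Sum of Squares]\label{l:squares}
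Let $X_1,\dots,X_n$ be centered semicircular matrices on disjoint sets of letters, and let $\sigma^2=\norm{\sum_i\varphi[X_i^2]}$.
Then $\sum_iX_i^2\preceq4\sigma^2$.
In particular, taking $n=1$, a centered semicircular matrix has norm at most $2\sigma$.
\end{lemma}

\begin{proof}
Write $X_i=C_i+C_i^*$, where $C_i=\sum_jA_j\otimes\lc_j$ with the sum over the letters of $X_i$.
Then $X_i^2\preceq2C_i^*C_i+2C_iC_i^*$ and $C_i^*C_k=\delta_{ik}\varphi[X_i^2]$.
So $\sum_iC_i^*C_i\preceq\sigma^2$.
The $C_i$ have orthogonal ranges, so also $\norm{\sum_iC_iC_i^*}=\max_i\norm{C_i}^2\le\sigma^2$.
\end{proof}

The second bound is needed only for the full spectrum, where we use it for the same purpose as the ultracontractive bounds of~\cite{BCSvH24}.

\begin{theorem}[{Bo\.zejko's Inequality~\cite{Boz91}, \cite[Theorem 5.3.4]{BS98}}]
If $Q$ is a scalar polynomial in the $s_j$ and $Qe_\emptyset$ is supported on words of length $q$, then $\norm Q\le(q+1)\norm Q_2$.
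\end{theorem}

A polynomial $Q$ of degree at most $k$ is an orthogonal sum of such pieces with $0\le q\le k$, so $\norm Q^2\le(k+1)^3\norm Q_2^2$.
Summing over matrix entries, we get for every semicircular matrix $W$ and every real polynomial $g$ of degree $k$,
\begin{equation}\label{e:ultra}
\norm{g(W)}^2\le d(k+1)^3\av{g(W)^2}.
\end{equation}

\section{Technical Tools}\label{s:tools}

Every self-adjoint $W\in\M$ is a norm limit of finite sums $\sum_az_aE_a$, where $z_a\in\spec W$ and the $E_a\in\M$ are orthogonal projections with sum $1$.
To prove a norm-continuous inequality for all self-adjoint $W$, we may therefore assume that $W$ has this form.
We then say that $W$ is \emph{discrete}.

\subsection{Tame Polynomials}

\begin{definition}[Tame Polynomial]
A real polynomial $f$ is $\theta$-tame on an interval $J$ if $f>0$ and $|f^{(j)}|\le\theta^jf$ on $J$ for $1\le j\le4$.
Its potential is $F(W)=\av{f(W)}$.
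\end{definition}

The main example is the \emph{power potential}, for an integer $p\ge1$ and $\eta>0$:
\begin{equation}\label{e:power}
f(z)=z^{2p}+\eta^{2p},\qquad \theta=2p/\eta .
\end{equation}
It is $\theta$-tame on $\R$, because $(2p)^j|z|^{2p-j}\le\theta^jf(z)$ for $0\le j\le2p$.

\begin{lemma}[From Potential to Norm]\label{l:convert}
Let $0<\zeta\le M$, and let $F$ be the power potential with $\eta=\sqrt{\zeta M}$.
If $\norm W_{2p}\le M$ and $F(W')\le e^{O(p\zeta/M)}F(W)$, then $\norm{W'}_{2p}\le M+O(\zeta)$.
\end{lemma}

\begin{proof}
We have $F(W)\le M^{2p}(1+\zeta/M)$.
Thus $\norm{W'}_{2p}\le F(W')^{1/2p}\le Me^{O(\zeta/M)}$.
\end{proof}

In the rest of this section $f$ is $\theta$-tame on $J$, the operators $W,H\in\M$ are self-adjoint, and $\spec W\subseteq J$.
We write $f'[z_0,\dots,z_k]$ for the divided differences of $f'$.
When $f=z^q$, this is $q$ times the sum of all monomials of degree $q-1-k$ in $z_0,\dots,z_k$.

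\begin{lemma}[Divided Differences]\label{l:divided}
For $k\le3$ and $z_0,\dots,z_k\in J$, we have $|f'[z_0,\dots,z_k]|\lesssim\theta^{k+1}\sum_if(z_i)$.
\end{lemma}

\begin{proof}
Order the points increasingly.
If $z_k-z_0\le1/\theta$, the divided difference equals $f^{(k+1)}(z)/k!$ for some $z\in[z_0,z_k]$, and $f(z)\le ef(z_0)$ because $|(\log f)'|\le\theta$.
Otherwise its absolute value is at most $\theta\,|f'[z_1,\dots,z_k]-f'[z_0,\dots,z_{k-1}]|$, and we use induction on $k$.
\end{proof}

Let $DF$ and $D^2F$ denote the derivatives of $F$ at $W$.
By cyclicity of the trace, $DF(H)=\av{f'(W)H}$, and
\begin{equation}\label{e:hessian}
D^2F(H_1,H_2)=q\sum_{k+m=q-2}\av{W^kH_1W^mH_2}\qquad\text{when }f=z^q.
\end{equation}

\begin{lemma}[First and Second Derivatives]\label{l:derivatives}
We have $|DF(H)|\le\theta\norm HF(W)$ and $|D^2F(H,H)|\lesssim\theta^2\norm H^2F(W)$.
If $f$ is convex, so is $F$.
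\end{lemma}

\begin{proof}
The first bound follows from $|f'|\le\theta f$.
For discrete $W$, formula~\eqref{e:hessian} gives $D^2F(H,H)=\sum_{a,b}f'[z_a,z_b]\,\norm{E_aHE_b}_2^2$, which is nonnegative if $f$ is convex.
The weights are symmetric in $a,b$, and their sum over $b$ is $\av{H^2E_a}\le\norm H^2\av{E_a}$.
Now apply Lemma~\ref{l:divided}.
\end{proof}

\subsection{Intrinsic Freeness}

The following is the main estimate of the paper.
Its use of Cauchy--Schwarz is modeled on the bound for the matrix alignment parameter in~\cite[Section 4]{BBvH23}.
Applying that inequality separately to each spectral piece is what removes the need for interpolation.

\begin{proposition}[Intrinsic Freeness]\label{p:crossing}
Let $W=B+\sum_jA_j\otimes s_j$ be a semicircular matrix with $\spec W\subseteq J$, and let $X'$ be a free copy of $W-B$.
Then
\[
\Bigl|\sum_iD^2F(A_i,A_i)-D^2F(X',X')\Bigr|\lesssim\theta^4\sigma^2\nu^2F(W).
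\]
\end{proposition}

\begin{proof}
{\bf An Exact Formula:}
For $f=z^q$, by~\eqref{e:hessian} and Fact~\ref{f:fresh}, the difference is
\[
q\sum_i\sum_{k+m=q-2}\tr\Bigl(\bigl(\varphi[W^kA_iW^m]-\varphi[W^k]A_i\varphi[W^m]\bigr)A_i\Bigr).
\]
By~\eqref{e:covariance} and cyclicity, this equals
\[
\Gamma_f(W):=q\sum_{k_1+\dots+k_4=q-4}\ \sum_{i,j}\bigl\langle W^{k_1}A_iW^{k_2}A_j\,\varphi[W^{k_3}]\,A_i\,\varphi[W^{k_4}]\,A_j\bigr\rangle .
\]
Extend $\Gamma_f$ linearly to all polynomials $f$.
We keep the $A_j$ fixed and bound $\Gamma_f(W)$ for \emph{every} self-adjoint $W\in\M$ with spectrum in $J$.
So we may assume that $W=\sum_az_aE_a$ is discrete.

{\bf Spectral Expansion:}
Write each positive semidefinite matrix $\varphi[E_a]$ as a sum of matrices $vv^*$, and give these vectors the label $z_v=z_a$.
Below, $v$ and $w$ run over the combined list of vectors.
Then $\varphi[g(W)]=\sum_vg(z_v)vv^*$ for every $g$, and in particular $\sum_vvv^*=I$.
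Substituting,
\begin{gather*}
\Gamma_f(W)=\sum_{a,b,v,w}f'[z_a,z_b,z_v,z_w]\,\av{E_aP_{vw}E_bQ_{vw}},\\
\text{where}\qquad P_{vw}=\sum_i(v^*A_iw)A_i,\qquad Q_{vw}=\sum_jA_jvw^*A_j .
\end{gather*}
By Cauchy--Schwarz, $|\av{E_aP_{vw}E_bQ_{vw}}|$ is at most
\[
\omega(a,b,v,w):=\tfrac12\norm{E_aP_{vw}E_b}_2^2+\tfrac12\norm{E_bQ_{vw}E_a}_2^2 .
\]

{\bf The Four Marginals:}
Let $G=\sum_{i,j}\Tr(A_iA_j)A_iA_j$.
The Gram matrix $(\Tr A_iA_j)_{ij}$ has norm $\nu^2$, so $G\preceq\nu^2\sum_iA_i^2\preceq\sigma^2\nu^2I$.
From $\sum_www^*=I$ we get
\[
\sum_wP_{vw}P_{vw}^*=\sum_{i,j}(v^*A_iA_jv)A_iA_j,\qquad
\sum_wQ_{vw}Q_{vw}^*=\sum_{i,j}\Tr(A_iA_j)A_ivv^*A_j .
\]
Each of these two matrices has normalized trace $\tr(Gvv^*)$, and each sums over $v$ to $G$.
Therefore
\[
\sum_{a,b,w}\omega(a,b,v,w)=\tr(Gvv^*),\qquad \sum_{b,v,w}\omega(a,b,v,w)=\av{GE_a}.
\]
Since $P_{vw}^*=P_{wv}$ and $Q_{vw}^*=Q_{wv}$, we have $\omega(a,b,v,w)=\omega(b,a,w,v)$, so the same formulas give the other two marginals.
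The sum of $f$ against any one of the four marginals is $\av{Gf(W)}$.
By Lemma~\ref{l:divided},
\[
|\Gamma_f(W)|\lesssim\theta^4\sum_{a,b,v,w}\bigl(f(z_a)+f(z_b)+f(z_v)+f(z_w)\bigr)\,\omega(a,b,v,w)=4\theta^4\av{Gf(W)},
\]
and $\av{Gf(W)}\le\sigma^2\nu^2F(W)$.
\end{proof}

\subsection{The Third-Order Remainder}

The next inequality is a three-factor relative of~\cite[Proposition 5.1]{BvH24}.
With only three factors, it has an elementary proof.

\begin{lemma}[Trace Inequality]\label{l:three}
For integers $k,l,m\ge0$ with sum $q$,
\[
|\av{W^kHW^lHW^mH}|\le\norm H\,\av{H^2|W|^q}.
\]
\end{lemma}

\begin{proof}
Assume that $W$ is discrete.
For $\alpha,\beta\ge0$ with $\alpha+\beta=q/2$, the weighted AM--GM inequality gives
\[
\bigl\lVert\,|W|^\alpha H|W|^\beta\bigr\rVert_2^2=\sum_{a,b}|z_a|^{2\alpha}|z_b|^{2\beta}\norm{E_aHE_b}_2^2\le\av{H^2|W|^q}.
\]
By cyclicity we may assume that $k$ is the largest exponent, so that $l,m\le q/2$.
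Write $W^k=|W|^{q/2-m}\,U\,|W|^{q/2-l}$ with $U$ unitary.
The trace becomes
\[
\bigl\langle\,\bigl(U|W|^{q/2-l}HW^l\bigr)\,H\,\bigl(W^mH|W|^{q/2-m}\bigr)\,\bigr\rangle .
\]
By Cauchy--Schwarz its absolute value is at most $\norm H$ times the product of the $2$-norms of the outer factors, and we have just bounded those.
\end{proof}

\begin{lemma}[Taylor Remainder]\label{l:remainder}
For the power potential, let $\Rem(H)=F(W+H)-F(W)-DF(H)-\frac12D^2F(H,H)$.
Then
\[
|\Rem(H)|\le\theta^3\norm H\,e^{\theta\norm H}\av{H^2f(W)}.
\]
\end{lemma}

\begin{proof}
The remainder vanishes for $p=1$, so let $p\ge2$.
Put $W_t=W+tH$ and $u(t)=\av{H^2f(W_t)}$.
Both $\frac{d^3}{dt^3}F(W_t)$ and $u'(t)$ are sums of traces with exactly three factors $H$, so Lemma~\ref{l:three} gives
\begin{align*}
\Bigl|\frac{d^3}{dt^3}F(W_t)\Bigr|&\le(2p)^3\norm H\av{H^2|W_t|^{2p-3}}\le\theta^3\norm Hu(t),\\
|u'(t)|&\le2p\,\norm H\av{H^2|W_t|^{2p-1}}\le\theta\norm Hu(t).
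\end{align*}
The second line yields $u(t)\le e^{\theta\norm H}u(0)$ on $[0,1]$.
Insert this in the first line and apply Taylor's theorem.
\end{proof}

\section{Partial Coloring with Linear Constraints}\label{s:coloring}

\subsection{Technical Statement}

\begin{theorem}[Deterministic Partial Coloring]\label{t:coloring}
Let $A_0,\dots,A_n$ be Hermitian $d\times d$ matrices and let $p\ge1$ be an integer.
Let $\eps,\delta\ge0$ satisfy $1/K:=1-\eps-\delta-3/n>0$.
Let $\mathcal H\subseteq\R^n$ be a subspace of dimension at least $(1-\eps)n$, and let $b\le0\le c$ be vectors, possibly with infinite entries.
A deterministic algorithm finds, in time $\poly(n,d,p,K)$, a vector $x\in\mathcal H$ with $b\le x\le c$ such that
\begin{enumerate}
\item either more than $\delta n$ coordinates are \emph{tight}, meaning $x_j\in\{b_j,c_j\}$, or $\norm x^2\ge n$;
\item $\norm{A_0+A(x)}_{2p}\le\norm{A_0+\sqrt K\,\XF}_{2p}+O(p^{3/4}\sqrt{K\sigma\nu})$.
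\end{enumerate}
\end{theorem}

In~\cite{WLZ26} the numbers $\eps$ and $\delta$ are constants, and the dependence of the error and the running time on $K$ is left implicit.

\subsection{The Greedy Walk}

Given a potential $F$, define for $t\ge0$ and $x\in\R^n$
\[
W(t,x)=A_0+A(x)+\sqrt t\,\XF,\qquad \Phi(t,x)=F(W(t,x)).
\]
By~\eqref{e:recursion}, $\Phi$ is a polynomial of degree at most $\deg f$ that we can evaluate in polynomial time.
The walk lowers $t$ while moving $x$.
It works because $\Phi$ nearly solves the heat equation.

\begin{proposition}[Approximate Heat Equation]\label{p:heat}
Suppose that $\sigma\nu\le1$, and that $f$ is $\theta$-tame on $[-R,R]$, where $R=\infty$ is allowed.
At every point with $\norm{W(t,x)}\le R-1$:
\begin{enumerate}
\item $|\frac12\Delta\Phi-\partial_t\Phi|\lesssim t\theta^4\Phi$, where $\Delta$ is the Laplacian in $x$;
\item $|\partial_u\Phi|\le\theta\Phi$ and $|\partial_u^2\Phi|\lesssim\theta^2\Phi$ for every unit vector $u\in\R^n$;
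\item each partial derivative of order at most three has absolute value at most $\poly(n,d,\theta,\deg f)\cdot\Phi$.
\end{enumerate}
\end{proposition}

We prove this in Section~\ref{s:heat}.
Here and in Section~\ref{s:spectrum} we use the following step.
Let $\Psi(t,x)$ be a smooth function, let $0<h\le\min\{1,t\}$, and let $V\subseteq\R^n$ be a subspace with orthonormal basis $u_1,\dots,u_m$.
The \emph{greedy step in $V$} is the vector $y$, among the $2m$ vectors $\pm\sqrt{mh}\,u_j$, that minimizes $\Psi(t-h,x+y)$.
(A random step from such a set is used in~\cite{Kat26}.)
Suppose that the partial derivatives of $\Psi$ of orders one to three are bounded by $P$ along these $2m$ moves.
Averaging Taylor's formula over them gives
\begin{equation}\label{e:step}
\Psi(t-h,x+y)\le\Psi(t,x)+h\,\cL_V\Psi(t,x)+O(Pn^3h^{3/2}),\qquad \cL_V:=\tfrac12\sum_{j=1}^m\partial_{u_j}^2-\partial_t .
\end{equation}
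We will always take $\Psi=\log G$ for a positive function $G$, and then $\cL_V\Psi\le\cL_VG/G$ by the chain rule.

\begin{framed}
\noindent{\bf Greedy Walk for Partial Coloring}

\smallskip\noindent
Start at $t=K$ and $x=0$, with $h=K/N$.
While $t>0$ and at most $\delta n$ coordinates are tight:
\begin{enumerate}
\item Choose a subspace $V\subseteq\mathcal H$ of dimension $\lceil n/K\rceil$ whose vectors are orthogonal to $x$ and vanish on the tight coordinates.
Let $y$ be the greedy step in $V$ for $\Psi=\log\Phi$.
\item If $b\le x+y\le c$, make a \emph{full move} to $(t-h,x+y)$.
\item Otherwise keep $t$, and move $x$ along $y$ until a new coordinate becomes tight.
\end{enumerate}
Output $x$.
\end{framed}

\begin{proof}[Proof of Theorem~\ref{t:coloring}]
Rescale so that $\sigma\nu=1$.
Then $\sigma\le d^{1/4}$ by~\eqref{e:relations}.
Use the power potential with
\[
\zeta=p^{3/4}\sqrt K,\qquad M=\norm{W(K,0)}_{2p}+\zeta,\qquad \eta=\sqrt{\zeta M}.
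\]
Note that $\theta\le2p$ and $M/\zeta\le d^{O(1)}$.

The constraints in Step 1 leave dimension at least $(1-\eps-\delta)n-1=n/K+2$, so $V$ exists.
There are at most $N$ full moves and at most $n$ others.
Every move is orthogonal to $x$, and a full move adds at least $n/N$ to $\norm x^2$.
So $\norm x^2\ge n$ if $t$ reaches $0$, which proves the first conclusion.

By Lemma~\ref{l:derivatives}, $\Phi$ is convex in $x$.
Hence Proposition~\ref{p:heat} gives
\[
\cL_V\Psi\le\frac{\frac12\Delta\Phi-\partial_t\Phi}{\Phi}\lesssim K\theta^4,
\]
and it lets us take $P=\poly(n,d,p)$ in~\eqref{e:step}.
A move in Step 3 changes $\Psi$ by at most $Pn\sqrt h$.
The total increase of $\Psi$ is therefore $O(K^2\theta^4+KPn^3\sqrt h)$.
Here $K^2\theta^4=16p\zeta^2/M^2\le16p\zeta/M$, and a polynomial $N$ makes the second term at most $\zeta/M$.

Let $(t,x)$ be the final point.
The two operators $W(0,x)\pm\sqrt t\,\XF$ have the same moments, so convexity of $F$ gives
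$\Phi(0,x)\le\Phi(t,x)\le e^{O(p\zeta/M)}\Phi(K,0)$.
Lemma~\ref{l:convert} gives the second conclusion.
\end{proof}

\subsection{Proof of Proposition~\ref{p:heat}}\label{s:heat}

Let $X'$ be a free copy of $\XF$.
The operators $W(t+h,x)$ and $W(t,x)+\sqrt h\,X'$ have the same moments, and $DF(X')=0$ by Fact~\ref{f:fresh}.
Letting $h\to0$ shows that $\partial_t\Phi=\frac12D^2F(X',X')$.
Also $\Delta\Phi=\sum_iD^2F(A_i,A_i)$.
Proposition~\ref{p:crossing}, with coefficients $\sqrt tA_j$, now gives $t\,|\Delta\Phi-2\partial_t\Phi|\lesssim t^2\theta^4\Phi$.
This is the first claim for $t>0$.
For $t=0$ we have $\Delta\Phi=2\partial_t\Phi$ by~\eqref{e:hessian} and Fact~\ref{f:fresh}.

The second claim is Lemma~\ref{l:derivatives}, because $\norm{A(u)}\le\sigma_*\le\sqrt{\sigma\nu}\le1$.

For the third, consider the cube $(t,x)+[0,s]^{n+1}$.
On it, $W$ moves by at most $2d^{1/4}\sqrt s+\sqrt n\,s$ in norm.
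Choose $s=1/\poly(n,d,\theta)$ to make this at most $\min\{1,1/\theta\}$.
Integrating the first bound of Lemma~\ref{l:derivatives} gives $0<\Phi\le e\,\Phi(t,x)$ on the cube.
Markov's inequality~\cite[Section 5.1]{BE95} states that a polynomial $g$ of degree $k$ satisfies $\max|g'|\le(2k^2/s)\max|g|$ on an interval of length $s$.
Applying it up to three times, one variable at a time, proves the claim. \qed

\section{The Full Spectrum}\label{s:spectrum}

\subsection{Technical Statement}

\begin{theorem}[Deterministic Full Spectrum]\label{t:spectrum}
Let $A_0,\dots,A_n$ be Hermitian $d\times d$ matrices, and let $\mathcal U\subseteq\R^n$ be a subspace of codimension $r\ge0$.
A deterministic algorithm finds, in time $\poly(n,d)$, a vector $x\in\mathcal U$ with $\norm x^2\le n$ and
\[
\dist_H\bigl(\spec(A_0+A(x)),\,\spec\Xf\bigr)\le O\bigl(\sqrt{\sigma\nu}\log^{3/4}d\bigr)+2\sigma_*\sqrt r .
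\]
\end{theorem}

We detect the spectrum with the following potentials.

\begin{lemma}[Polynomial Bumps]\label{l:bump}
Let $R\ge d$, $L=50\log R$, $2\sqrt L\le\zeta\le R$, and $\lambda\in[-R,R]$.
There is an explicit polynomial $f_\lambda$ of degree $O(R^2)$, which is $O(L/\zeta)$-tame on $[-R,R]$, such that for every semicircular matrix $W$ with $\norm W\le R$,
\[
F_\lambda(W)\ge R^{-20}\quad\text{if }\dist(\lambda,\spec W)\le1,\qquad
F_\lambda(W)\le2R^{-50}\quad\text{if }\dist(\lambda,\spec W)\ge\zeta .
\]
\end{lemma}

An ordinary Hermitian matrix is a semicircular matrix with all $A_j=0$, so the lemma applies at both ends of the walk.
We deduce the theorem first and construct the bumps afterwards.

\subsection{Proof of Theorem~\ref{t:spectrum}}

{\bf Removing the Constraints:}
Rescale so that $\sigma\nu=1$.
Replacing the $A_j$ by the $A(u_j)$, for an orthonormal basis $(u_j)$ of $\R^n$, changes neither the covariance map nor the parameters.
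Choose a basis made of bases of $\mathcal U^\perp$, of $\mathcal U\cap\ker A$, and of the orthogonal complement of the latter in $\mathcal U$.
Discard the first two groups.
By Lemma~\ref{l:squares} this moves the free model, and hence its spectrum, by at most $2\sigma_*\sqrt r$.
The remaining coefficients are linearly independent over $\R$.
So we may assume that $\mathcal U=\R^n$, $n\le d^2$, $\sigma\nu\le1$ and $\norm{A_0}\le d^{O(1)}$.

{\bf The Potential:}
Choose an integer $R$ with $d\le R\le d^{O(1)}$ such that $\norm{W(t,x)}\le R-1$ whenever $0\le t\le1$ and $\norm x^2\le n$.
Put $L=50\log R$ and $\zeta=CL^{3/4}$, for a large absolute constant $C\ge2$.
If $\zeta>R$ or $n\le1$, then $x=0$ achieves distance at most $2\zeta$.
Otherwise Lemma~\ref{l:bump} gives a function $\Phi_\lambda$ for each integer $\lambda\in[-R,R]$, with $\theta=O(L^{1/4}/C)$.
Define
\[
\Psi(t,x)=\log\sum_\lambda\Bigl(\frac{\Phi_\lambda(t,x)}{\Phi_\lambda(1,0)}+\frac{\Phi_\lambda(1,0)}{\Phi_\lambda(t,x)}\Bigr).
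\]

{\bf The Walk:}
Start at $(1,0)$ and make $N$ greedy steps with $h=1/N$, each in a hyperplane $V$ orthogonal to the current $x$.
Then $\norm x^2=(n-1)(1-t)\le n$ throughout.
Since $V$ omits only one direction, Proposition~\ref{p:heat} gives $|\cL_V\Phi_\lambda|\lesssim(\theta^4+\theta^2)\Phi_\lambda$ and
\[
\cL_V\frac1{\Phi_\lambda}=-\frac{\cL_V\Phi_\lambda}{\Phi_\lambda^2}+\frac{\sum_j(\partial_{u_j}\Phi_\lambda)^2}{\Phi_\lambda^3}\lesssim\frac{\theta^4+\theta^2}{\Phi_\lambda}.
\]
Thus $\cL_V\Psi\le O(\theta^4+\theta^2)\le L/4$ when $C$ is large.
By the third claim of Proposition~\ref{p:heat} we may take $P=\poly(d)$ in~\eqref{e:step}, so a polynomial $N$ makes the total discretization error at most $L/4$.
The final point satisfies
\[
e^{\Psi(0,x)}\le2(2R+1)e^{L/2}\le5R^{26}.
\]

{\bf Comparing the Spectra:}
Suppose that a point in the spectrum of one of $W(0,x)$ and $W(1,0)=\Xf$ is at distance more than $\zeta+1$ from the spectrum of the other.
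Let $\lambda$ be an integer nearest to that point.
By Lemma~\ref{l:bump}, one of the two ratios indexed by $\lambda$ in $e^{\Psi(0,x)}$ is at least $R^{30}/2>5R^{26}$, a contradiction.
So the Hausdorff distance is at most $\zeta+1=O(\log^{3/4}d)$. \qed

\subsection{Proof of Lemma~\ref{l:bump}}

Let $k=\lceil16LR^2/\zeta^2\rceil$, so that $k\le17LR^2/\zeta^2\le5R^2$.
Put
\[
u=\frac{z-\lambda}{4R},\qquad g(z)=(1-u^2)^k,\qquad f_\lambda=g^2+e^{-L}.
\]
On $[-R,R]$ we have $|u|\le1/2$.
If $|z-\lambda|\ge\zeta$, then $g(z)^2\le e^{-2ku^2}\le e^{-L}=R^{-50}$, which gives the upper bound.
If $|z-\lambda|\le1$, then $g(z)\ge1-k/(16R^2)\ge1/2$.
When such a $z$ lies in $\spec W$, inequality~\eqref{e:ultra} gives
\[
F_\lambda(W)\ge\frac1{4d(2k+1)^3}\ge\frac1{4\cdot11^3R^7}\ge R^{-20}.
\]

It remains to check tameness.
Put $v=\sqrt k\,|u|$.
For $j\le4$, the $j$-th derivative of $(1-u^2)^{2k}$ in $u$ is a sum of terms of size $O(k^a|u|^{2a-j}g^2)$ with $j/2\le a\le j$, so it is $O(k^{j/2}(1+v)^jg^2)$.
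If $v^2\le L$, this is $O((kL)^{j/2}g^2)$.
If $v^2>L$, then $g^2\le e^{-v^2}e^{-L}$, and it is $O(k^{j/2}e^{-L})$.
Hence $f_\lambda$ is $\theta$-tame with $\theta=O(\sqrt{kL}/R)=O(L/\zeta)$. \qed

\section{Deterministic Universality}\label{s:universality}

\subsection{Technical Statements}

Let $Z=A_0+\sum_{i=1}^nZ_i$, where $A_0$ is any Hermitian $d\times d$ matrix and the $Z_i$ are independent centered Hermitian random matrices with $\norm{Z_i}\le\rho$.
Each $Z_i$ takes at most $s$ values, which are listed with their probabilities.
Define, with a separate letter for each pair $(i,S)$,
\[
X_i=\sum_{S\in\supp Z_i}\sqrt{\Pr[Z_i=S]}\;S\otimes s_{i,S},\qquad \XF=\sum_{i=1}^nX_i,\qquad \Xf=A_0+\XF .
\]
Then $X_i$ has the same covariance map as $Z_i$.
So $\Xf$ is the free model of $Z$, and its parameters are $\sigma^2=\norm{\sum_i\E Z_i^2}\le n\rho^2$ and $\nu^2=\norm{\operatorname{Cov}(Z)}$.
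Put
\[
\Lambda=1+\log\frac{n\rho^2}{\sigma^2},\qquad
\zeta(q)=q^{3/4}(\Lambda\sigma^2\nu^2)^{1/4}+q^{2/3}(\Lambda\sigma^2\rho)^{1/3}+q\rho .
\]

\begin{theorem}[Deterministic Moment Universality]\label{t:moment}
For every integer $p\ge1$, a deterministic algorithm finds, in time $\poly(n,d,s,p)$, matrices $Z_i'\in\supp Z_i$ such that $Z'=A_0+\sum_iZ_i'$ satisfies
\[
\norm{Z'}_{2p}\le\norm{\Xf}_{2p}+O(\zeta(p)).
\]
\end{theorem}

\begin{theorem}[Deterministic Norm Universality]\label{t:norm}
A deterministic algorithm finds, in time $\poly(n,d,s)$, matrices $Z_i'\in\supp Z_i$ such that $Z'=A_0+\sum_iZ_i'$ satisfies
\[
\norm{Z'}\le\norm{\Xf}+O(\zeta(\log d)).
\]
\end{theorem}

\subsection{The Swapping Algorithm}

Both theorems come from the algorithm that~\cite{WLZ26} uses for moments.
Let $F$ be the power potential~\eqref{e:power}.

\begin{framed}
\noindent{\bf Greedy Swapping}

\smallskip\noindent
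Start with $W=\Xf$ and $I=\{1,\dots,n\}$.
While $I\ne\emptyset$:
\begin{enumerate}
\item Choose $i\in I$ and $Z_i'\in\supp Z_i$ to minimize $F(W-X_i+Z_i')$, computed by~\eqref{e:recursion}.
\item Replace $W$ by $W-X_i+Z_i'$, and delete $i$ from $I$.
\end{enumerate}
Output $Z'=W$.
\end{framed}

\begin{proposition}[Average Cost of a Swap]\label{p:swap}
Let $W=B+\sum_{i\in I}X_i$ with $B$ a Hermitian matrix, and let $\sigma_I^2=\norm{\sum_{i\in I}\E Z_i^2}$.
If $\theta\rho\le4$, then
\[
\sum_{i\in I}\bigl(\E F(W-X_i+Z_i)-F(W)\bigr)\lesssim\sigma_I^2\,(\theta^4\nu^2+\theta^3\rho)\,F(W).
\]
\end{proposition}

We prove this in Section~\ref{s:swap}, after deriving the theorems.
When $|I|=m$ we have $\sigma_I^2\le\min\{\sigma^2,m\rho^2\}$.
The greedy swap is no worse than the average one, so it increases $\log F$ by at most $O(\min\{\sigma^2/m,\rho^2\}(\theta^4\nu^2+\theta^3\rho))$.
Since
\[
\sum_{m=1}^n\min\{\sigma^2/m,\rho^2\}\le\int_0^n\min\{\sigma^2/t,\rho^2\}\,dt=\Lambda\sigma^2,
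\]
the total increase is $O(\Lambda\sigma^2(\theta^4\nu^2+\theta^3\rho))$.
For any $q>0$ and $\zeta=\zeta(q)$, we have $\Lambda\sigma^2\nu^2\le\zeta^4/q^3$, $\Lambda\sigma^2\rho\le\zeta^3/q^2$ and $\rho\le\zeta/q$.
Therefore
\begin{equation}\label{e:total}
F(Z')\le\exp\bigl(O(q\,(\theta\zeta/q)^3)\bigr)\,F(\Xf)\qquad\text{whenever }\theta\zeta/q\le4 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:moment}]
Take $q=p$, $M=\norm{\Xf}_{2p}+\zeta$ and $\eta=\sqrt{\zeta M}$.
Then $\theta\zeta/q=2\sqrt{\zeta/M}\le2$, so the exponent in~\eqref{e:total} is $O(p\zeta/M)$.
Apply Lemma~\ref{l:convert}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:norm}]
Take $q=\log(2d)$, $\eta=\max\{\norm{A_0},\sigma,\zeta\}$ and $p=\lceil q\eta/\zeta\rceil$.
Then $\theta\zeta/q\le4$.
Let $M=\norm{\Xf}+\zeta$.
The identity $\varphi[\Xf^2]=A_0^2+\sum_i\E Z_i^2$ and Lemma~\ref{l:squares} give $\eta\le M\le4\eta$.
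By~\eqref{e:total},
\[
\norm{Z'}^{2p}\le d\,F(Z')\le2d\,e^{O(q)}M^{2p}=e^{O(q)}M^{2p}.
\]
Hence $\norm{Z'}\le Me^{O(\zeta/\eta)}=M+O(\zeta)$, as required.
If $\norm{A_0}\le6n\rho$, then $p=O(n\log d)$ and the running time is polynomial.

If $\norm{A_0}$ is larger, we shrink it first.
Let $c=\norm{A_0}-6n\rho$ and $B=\sgn(A_0)(|A_0|-c)_+$, so that $\norm B=6n\rho$ and $\norm{A_0-B}=c$.
Put $\mu=\norm{\Xf}-c\ge6n\rho$.
Let $\Pi$ be the spectral projection of $A_0$ for $(c,\infty)$.
Then $B=A_0-c$ on the range of $\Pi$, and $B\preceq0$ on its kernel.
For a unit vector $\xi\in\C^d\otimes\mathcal F$ with $\beta=\norm{(1-\Pi)\xi}$, the bound $\norm{\XF}\le2\sigma$ gives
\[
\xi^*(B+\XF)\xi\le\mu(1-\beta^2)+4\sigma\beta+2\sigma\beta^2\le\mu+\frac{4\sigma^2}{\mu-2\sigma}\le\mu+\rho,
\]
where the last step uses $\sigma^2\le n\rho^2$.
The same argument applies to $-B-\XF$, so $\norm{B+\XF}\le\mu+\rho$.
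Running the algorithm with $B$ in place of $A_0$ yields
$\norm{A_0+\sum_iZ_i'}\le c+\mu+\rho+O(\zeta)=\norm{\Xf}+O(\zeta)$.
\end{proof}

\subsection{Proof of Proposition~\ref{p:swap}}\label{s:swap}

We resample one summand.
This is a free analogue of the exchangeable pairs used for random matrices in~\cite{MJCFT14,Tro26}.
For $i\in I$, let $X_i'$ be free copies of the $X_i$ on disjoint sets of letters, and put
\[
H_i=Z_i-X_i,\qquad H_i'=X_i'-X_i .
\]
The operator $W+H_i'$ differs from $W$ only in the names of its letters, so $F(W+H_i')=F(W)$.

{\bf Cancellation:}
Expand both $\E F(W+H_i)$ and $F(W+H_i')$ to second order at $W$.
Terms linear in $Z_i$ have mean zero, and terms linear in $X_i'$ vanish by Fact~\ref{f:fresh}.
The terms $-DF(X_i)+\frac12D^2F(X_i,X_i)$ occur in both expansions.
Subtracting,
\[
\E F(W+H_i)-F(W)=\tfrac12\bigl(\E D^2F(Z_i,Z_i)-D^2F(X_i',X_i')\bigr)+\E\Rem(H_i)-\Rem(H_i').
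\]

{\bf Second-Order Terms:}
The sum $\sum_i\E D^2F(Z_i,Z_i)$ equals $\sum_jD^2F(A_j,A_j)$, taken over the coefficients $A_j$ of $W-B$.
By Fact~\ref{f:fresh}, $\sum_iD^2F(X_i',X_i')=D^2F(X',X')$ for $X'=\sum_iX_i'$.
Proposition~\ref{p:crossing} bounds the difference by $O(\theta^4\sigma_I^2\nu^2F(W))$.

{\bf Remainders:}
By Lemma~\ref{l:squares}, $\norm{X_i}$ and $\norm{X_i'}$ are at most $2\rho$, so $\norm{H_i}$ and $\norm{H_i'}$ are at most $4\rho$.
The same lemma gives
\[
\sum_{i\in I}\E H_i^2=\sum_{i\in I}\bigl(\E Z_i^2+X_i^2\bigr)\preceq5\sigma_I^2,\qquad
\sum_{i\in I}(H_i')^2\preceq2\sum_{i\in I}\bigl((X_i')^2+X_i^2\bigr)\preceq16\sigma_I^2 .
\]
Since $\theta\rho\le4$ and $f(W)\succeq0$, Lemma~\ref{l:remainder} bounds the sum of all the remainders by $O(\theta^3\rho\,\sigma_I^2F(W))$. \qed

\begin{thebibliography}{BKNPW26}
\small

\bibitem[BBvH23]{BBvH23}
A.~S. Bandeira, M.~T. Boedihardjo, and R.~van Handel.
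Matrix concentration inequalities and free probability.
\emph{Invent. Math.}, 234:419--487, 2023.

\bibitem[BCSvH24]{BCSvH24}
A.~S. Bandeira, G.~Cipolloni, D.~Schr\"oder, and R.~van Handel.
Matrix concentration inequalities and free probability II. Two-sided bounds and applications.
arXiv:2406.11453, 2024.

\bibitem[BE95]{BE95}
P.~Borwein and T.~Erd\'elyi.
\emph{Polynomials and Polynomial Inequalities}.
Springer, 1995.

\bibitem[BKNPW26]{BKNPW26}
A.~S. Bandeira, D.~Kunisky, P.~Nizi\'c-Nikolac, L.~Pesenti, and R.~Wang.
Matrix concentration and equivalent operators on Fock spaces.
arXiv:2610.01982, 2026.

\bibitem[Bo\.z91]{Boz91}
M.~Bo\.zejko.
A $q$-deformed probability, Nelson's inequality and central limit theorems.
In \emph{Nonlinear Fields: Classical, Random, Semiclassical}. World Scientific, 1991.

\bibitem[BS98]{BS98}
P.~Biane and R.~Speicher.
Stochastic calculus with respect to free Brownian motion and analysis on Wigner space.
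\emph{Probab. Theory Related Fields}, 112:373--409, 1998.

\bibitem[BvH24]{BvH24}
T.~Brailovskaya and R.~van Handel.
Universality and sharp matrix concentration inequalities.
\emph{Geom. Funct. Anal.}, 34, 2024.

\bibitem[HP93]{HP93}
U.~Haagerup and G.~Pisier.
Bounded linear operators between $C^*$-algebras.
\emph{Duke Math. J.}, 71:889--925, 1993.

\bibitem[Kat26]{Kat26}
T.~Kathuria.
A walk from free probability to matrix discrepancy I: Matrix Spencer.
arXiv:2609.18914, 2026.

\bibitem[LM15]{LM15}
S.~Lovett and R.~Meka.
Constructive discrepancy minimization by walking on the edges.
\emph{SIAM J. Comput.}, 44:1573--1582, 2015.

\bibitem[LRR17]{LRR17}
A.~Levy, H.~Ramadas, and T.~Rothvoss.
Deterministic discrepancy minimization via the multiplicative weight update method.
In \emph{Proceedings of IPCO}, 2017.

\bibitem[MJCFT14]{MJCFT14}
L.~Mackey, M.~I. Jordan, R.~Y. Chen, B.~Farrell, and J.~A. Tropp.
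Matrix concentration inequalities via the method of exchangeable pairs.
\emph{Ann. Probab.}, 42:906--945, 2014.

\bibitem[Tro26]{Tro26}
J.~A. Tropp.
Universality laws for random matrices via exchangeable counterparts.
arXiv:2603.05803, 2026.

\bibitem[VDN92]{VDN92}
D.~Voiculescu, K.~Dykema, and A.~Nica.
\emph{Free Random Variables}.
American Mathematical Society, 1992.

\bibitem[Voi98]{Voi98}
D.~Voiculescu.
The analogues of entropy and of Fisher's information measure in free probability theory V.
\emph{Invent. Math.}, 132:189--227, 1998.

\bibitem[WLZ26]{WLZ26}
R.~Wang, L.~C. Lau, and H.~Zhou.
Derandomizing matrix concentration inequalities from free probability.
arXiv:2601.08111, 2026.

\end{thebibliography}

\end{document}
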